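\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\tm}{\mathbf{T}(m,\mathbb{F}_q)}
\newcommand{\G}{\mathbf{G}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Hh}{\mathbf{H}}
\newcommand{\sg}{\mathbf{S}}
\newcommand{\di}{\mathbf{D}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Ot}{\widetilde{O}}
\DeclareMathOperator{\Frat}{Frat}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title[The exponent of equation solvability]{The exponent of the equation solvability problem over semipattern groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F\"oldv\'ari proved that the solvability of an equation of length $n$ over a semipattern group of $m\times m$ matrices over $\fq$, $q=p^e$, can be decided in $O(n^{m^3q})$ time.
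We lower the exponent to $(p-1)em^2$.
With randomization we reach $(p-1)em^2/4$ for a large class of these groups, including the full triangular group.
Under the Satisfiability Hypothesis, no uniform algorithm of the same kind can lower the power of $m$, $p$ or $e$ in the exponent.
Lowering the constant $1/4$ would beat exhaustive search for CNF formulas of slightly superlinear size.
Finally, for every extension of a finite $p$-group by a finite Abelian group we determine, up to a constant factor, the least probability that a random substitution satisfies a solvable equation of length $n$.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{expression} of length $n$ over a finite group $\G$ is a product $F=T_1\dots T_n$ in which every $T_k$ is a variable or an element of $\G$.
The \emph{equation solvability problem} over $\G$ is to decide whether some substitution satisfies $F=1$.
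Where this problem is known to be tractable, the degree of the running time is usually large.
This paper is about how large it has to be.

Goldmann and Russell \cite{GR} showed that the problem is in P for nilpotent groups and NP-complete for nonsolvable groups.
Horv\'ath \cite{H} handled certain semidirect products of Abelian groups, and asked about the group $\mathbf{U}(3,\mathbb{Z}_3)\rtimes\mathbb{Z}_3^\times$ of order $54$.
F\"oldv\'ari \cite{F} answered this question by an $O(n^{m^3q})$ time algorithm for all \emph{semipattern groups}.
Such a group consists of the upper triangular $m\times m$ matrices over $\fq$ that vanish above the diagonal outside a set $P$ of positions, and whose $i$th diagonal entry lies in a subgroup $\sg_i\leq\fq^\times$.
The largest one is the group $\tm$ of all invertible upper triangular matrices.

Later F\"oldv\'ari and Horv\'ath \cite{FH} obtained a polynomial time algorithm for every semidirect product of a $p$-group and an Abelian group.
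Kawa{\l}ek and Krzaczkowski \cite{KK} showed that random substitution takes only linear time over nilpotent groups.
Idziak, Kawa{\l}ek, Krzaczkowski and Wei{\ss} \cite{IKKW2} gave randomized polynomial time algorithms for groups having a normal $p$-subgroup with Abelian quotient and, under the Constant Degree Hypothesis, with nilpotent quotient.
They also gave subexponential reductions from NP-complete problems for all groups of Fitting length at least three \cite{IKKW1}.
As far as we know, no exponent below cubic in $m$ has been obtained for semipattern groups.

Let $q=p^e$, where $p$ is prime, and put $\kappa=(p-1)e$.
We define the \emph{width} of a semipattern group by
\[
w=\kappa\cdot\max_{1\leq a<m}\bigl|\{(i,j)\in P: i\leq a<j\}\bigr| .
\]
Thus $w\leq\kappa\lfloor m^2/4\rfloor$, with equality for $\tm$.
Our main result is the following, where $\Ot$ hides powers of $\log n$.

\begin{theo}\label{main}
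Let $\G$ be a semipattern group of width $w\geq1$.
The solvability of an equation of length $n$ over $\G$ can be decided
\begin{enumerate}
\item[(a)] deterministically in $O(n^{4w})$ time, hence in $O(n^{(p-1)em^2})$ time;
\item[(b)] by a randomized algorithm in $\Ot(n^{2w})$ time;
\item[(c)] by a randomized algorithm in $\Ot(n^{w})$ time, if $\sg_1=\dots=\sg_m$ or if every $|\sg_i|$ is squarefree.
\end{enumerate}
\end{theo}

For Horv\'ath's group the exponent $81$ of \cite{F} becomes $16$, or $4$ with randomization.
In characteristic $2$ the exponent $2^em^3$ becomes $em^2$.

Lower bounds on such exponents used to be derived from the Exponential Time Hypothesis.
Refutations of that hypothesis were announced in October 2026, see \cite{SH2,ring}, so we do not use it.
We use the older \emph{Satisfiability Hypothesis} of Stearns and Hunt \cite{SH1}, which remains open \cite{SH2}.
It says that for no $\delta>0$ can 3-SAT with $M$ clauses be decided in $2^{O(M^{1-\delta})}$ time.
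When $m$ and $\fq$ are part of the input, our randomized algorithm for $\tm$ takes $2^{w^{O(1)}}n^{w+1}$ time.
The next theorem describes what an improvement of this bound would imply.

\begin{theo}\label{lower}
Let $0<\varepsilon<1$ and $C\geq1$.
Consider algorithms that receive $m\geq2$, a field $\fq$ with $q=p^e\geq3$, and an equation of length $n$ over $\tm$, and decide its solvability.
Put $w=(p-1)e\lfloor m^2/4\rfloor$.
\begin{enumerate}
\item[(a)] Fix any two of $m,p,e$.
If an algorithm takes $2^{w^C}n^{w^{1-\varepsilon}}$ time for all large values of the third, then the Satisfiability Hypothesis is false.
\item[(b)] Fix $q$.
If an algorithm takes $2^{w^C}n^{(1-\varepsilon)w}$ time for all large $m$, then for some $\delta>0$ the satisfiability of CNF formulas with $N$ variables and at most $N^{1+\delta}$ occurrences of literals can be decided in $O(2^{(1-\delta)N})$ time.
\end{enumerate}
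A randomized algorithm for equations yields a randomized algorithm for satisfiability.
\end{theo}

The clauses in (b) have unbounded length, whereas the result of \cite{ring} is stated for clauses of bounded length.
We know of no algorithm as in the conclusion of (b).

It is natural to compare Theorem~\ref{main} with plain random substitution.
We analyse that method exactly, without any hypothesis, for all groups considered in \cite{FH}.
By the Schur--Zassenhaus theorem, a finite group having a normal $p$-subgroup with Abelian quotient has the form $\N\rtimes\A$, where $\N$ is a $p$-group and $\A$ is Abelian of order prime to $p$.
For a $p$-group $\Q$ let $t(\Q)$ be the largest $t\geq0$ with $J^t\neq0$, where $J$ is the augmentation ideal of $\fp\Q$.
Note that $t(\Q)<|\Q|$.

\begin{theo}\label{density}
Let $\G=\N\rtimes\A$ be as above, and let $t=t([\N,\A])$.
Among the solvable equations of length at most $n$ over $\G$, the least probability that a uniformly random substitution is a solution is $\Theta(n^{-t})$.
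Solvability can be decided by a randomized algorithm in $O(n^{t+1})$ time, and deterministically in $O(n^{t(\N)+1})$ time.
\end{theo}

For example, $t=2$ for $\mathbf{S}_3$ and $\mathbf{A}_4$, $t=4$ for $\mathbf{SL}(2,\mathbb{Z}_3)$, and $t=8$ for Horv\'ath's group.
For $\tm$ with $q\geq3$ we have $t=\kappa(m^3-m)/6$.
So random substitution needs an exponent cubic in $m$, and no analysis of it can give Theorem~\ref{main}.

We do not enlarge the class of groups known to be tractable.
We also leave open whether the exponent $w$ can be reached deterministically, or without the condition in Theorem~\ref{main}(c).

In Section~\ref{prel} we fix notation and prove three lemmas.
In Section~\ref{alg} we prove Theorem~\ref{main}.
We start from the formula of \cite{F} for the entries of a product, but we process it one row at a time instead of expanding it.
This makes the identity test of Raz and Shpilka \cite{RS} applicable.
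One case of (c) also uses the isolation method of Valiant and Vazirani \cite{VV}.
In Section~\ref{hard} we prove Theorem~\ref{lower}; splitting the Boolean variables into classes is a standard device in such reductions, see e.g.~\cite{PW}.
In Section~\ref{rand} we prove Theorem~\ref{density}.
The use of sparse sums of characters there goes back to Barrington, Straubing and Th\'erien \cite{BST}.

\section{Preliminaries}\label{prel}

\subsection{Semipattern groups and notation}
Write $I$ for the identity matrix and $I_{i,j}$ for the matrix units.
Let $P\subseteq\{(i,j):1\leq i<j\leq m\}$ be such that
\[
\N_P=\Bigl\{I+\sum_{(i,j)\in P}x_{i,j}I_{i,j}: x_{i,j}\in\fq\Bigr\}
\]
is a group, and let $\di=\sg_1\times\dots\times\sg_m$, viewed as a group of diagonal matrices.
The corresponding semipattern group is $\N_P\di\cong\N_P\rtimes\di$.

We put $[x,y]=xyx^{-1}y^{-1}$, and the inverse of a variable $X$ abbreviates $X^{|\G|-1}$.
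A statement in square brackets denotes $1$ if it is true and $0$ otherwise.
Time is measured on a random access machine.
Implied constants may depend on the group, except where $m$ and $q$ are part of the input.
Our randomized algorithms for equations never accept an unsolvable equation, and accept a solvable one with probability at least $1/2$.

A \emph{scalar variable} ranges either over $\fq$ or over a subgroup $\sg\leq\fq^\times$.
A monomial is \emph{reduced} if the exponent of each variable is smaller than the size of its range.
The reduced monomials form a basis of the space of all $\fq$-valued functions of the variables.
A \emph{term} is a scalar multiple, possibly zero, of a reduced monomial.
By the rules $x^q=x$ and $y^{|\sg|}=1$, a product of terms is a term.

\subsection{Supports of functions}
The next two lemmas are standard.

\begin{lem}\label{unc}
Let $\B$ be a finite Abelian group and $\mathbb{F}$ a field.
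If $f\neq0$ is a linear combination of $s$ characters $\B\to\mathbb{F}^\times$, then $f$ is nonzero at $|\B|/s$ or more points.
\end{lem}

\begin{proof}
The translates of $f$ span a space of dimension at most $s$.
Choose a basis among them.
Every point lies in the support of some translate, hence in the support of some element of this basis.
\end{proof}

\begin{lem}\label{junta}
Let $\Omega$ be a finite set, and let $f\colon\Omega^\nu\to\mathbb{F}$ be a sum of functions that depend on at most $d$ coordinates each.
If $f\neq0$, then $f$ is nonzero at a random point with probability at least $|\Omega|^{-d}$.
\end{lem}

\begin{proof}
We use induction on $\nu$; the cases $\nu=0$ and $d=0$ are clear.
Let $f_b$ be obtained by fixing the last coordinate to $b$.
If every $f_b$ is nonzero, apply the induction hypothesis to each.
Otherwise $f_b=0\neq f_c$ for some $b,c$.
Then $f_c=f_c-f_b$ is a sum of functions of at most $d-1$ coordinates, and the probability is at least $|\Omega|^{-1}|\Omega|^{-(d-1)}$.
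\end{proof}

\subsection{Extensions of $p$-groups}
Let $\G=\N\rtimes\A$ be as in Theorem~\ref{density}.
The following lemma lets us restrict variables to $\A$.

\begin{lem}\label{retr}
Let $\N=\N_0\geq\dots\geq\N_h=1$ be normal subgroups of $\G$ with elementary Abelian factors.
One can construct an expression $\Delta(X)$ of length $|\G|^{O(h)}$, with an absolute implied constant, such that $\Delta(za)=a$ for all $z\in\N$ and $a\in\A$.
\end{lem}

\begin{proof}
Choose $0<c<p$ with $c|\A|\equiv1\pmod p$, and $0<f\leq p|\A|$ with $p\mid f$ and $f\equiv1\pmod{|\A|}$.
Put
\[
\Delta_0=X,\qquad
\Delta_{i+1}=\Bigl(\Bigl(\prod_{b\in\A}[b,\Delta_i]\Bigr)^c\Delta_i\Bigr)^f .
\]
Suppose that $\Delta_i(za)=ua$ with $u\in\N_i$.
We have $[b,ua]=[b,u]$.
Hence the element raised to the power $f$ is $u'a$, where $u'\in\N_i$ has image
\[
c\sum_{b\in\A}(b\bar u-\bar u)+\bar u=c\sum_{b\in\A}b\bar u
\]
in the $\A$-module $\N_i/\N_{i+1}$.
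This image is fixed by $\A$, so $(u'a)^f\equiv u'^fa^f\equiv a$ modulo $\N_{i+1}$.
Thus $\Delta=\Delta_h$ is suitable.
\end{proof}

We need two facts on coprime action \cite[Chapter~5]{Go}.
First, $\R=[\N,\A]$ is normal in $\G$, and satisfies $\N=\R\,C_\N(\A)$ and $[\R,\A]=\R$.
Second, an automorphism of order prime to $p$ of a $p$-group $\Hh$ is trivial if it is trivial on the Frattini quotient $\Hh/\Frat(\Hh)$.
We also use the following theorem of Jennings and Lazard.

\begin{theo}[{\cite{J}, \cite[Chapters~11 and~12]{DDMS}}]\label{jen}
Let $\Q$ be a finite $p$-group and $\Q_i=\{g\in\Q:g-1\in J^i\}$.
Then $\Q_i=\prod_{jp^k\geq i}\gamma_j(\Q)^{p^k}$.
Commutators and $p$th powers make $\Lie=\bigoplus_{i\geq1}\Lie_i$, where $\Lie_i=\Q_i/\Q_{i+1}$, a graded restricted Lie algebra over $\fp$, which is generated by $\Lie_1$.
Moreover,
\[
t(\Q)=(p-1)\sum_{i\geq1}i\dim\Lie_i .
\]
\end{theo}

For the full unitriangular group we get $\dim\Lie_i=e(m-i)$ for $1\leq i<m$.
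This gives the value $\kappa(m^3-m)/6$ stated in the introduction.

\section{Equation solvability over semipattern groups}\label{alg}

Let $F=T_1\dots T_n$ be an expression in $\nu\leq n$ variables over a semipattern group of width $w\geq1$.
We describe each group variable by scalar variables, which we divide into blocks $Z_1,\dots,Z_m$.

A \emph{representation} of a function $f$ is an identity $f=M_1\dots M_m$, where $M_a$ is a $d_{a-1}\times d_a$ matrix of terms in $Z_a$, and $d_0=d_m=1$.
If the $M_a$ represent $f$ and the $M_a'$ represent $f'$, then the Kronecker products $M_a\otimes M_a'$ represent $ff'$.
Raising every entry to the $p$th power gives a representation of $f^p$ of the same dimensions.

Call a matrix \emph{simple} if its $(u,v)$ entry has the form
\[
g(u)\,h(v)\,[\varphi(u)=\psi(v)],
\]
where $g(u),h(v)$ are terms and the \emph{keys} $\varphi(u),\psi(v)$ are strings of $O(\log n)$ bits.
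Kronecker products and entrywise $p$th powers of simple matrices are simple.
The matrix $([k<k'])_{0\leq k,k'\leq n}$ is a sum of $O(\log n)$ simple matrices, one for each possible position of the highest bit in which $k$ and $k'$ differ.
Here the keys are the bits above that position.

\subsection{The indicator function of the solutions}
Let $Z_a$ consist of the free entries in row $a$ of all group variables.
Put $\pi_{a,k}=\prod_{c\leq k}(T_c)_{a,a}$ for $0\leq k\leq n$.
Both $\pi_{a,k}$ and its inverse are terms in $Z_a$.

\begin{lem}\label{entry}
For $(i,j)\in P$ the entry $F_{i,j}$ has a representation with $d_a\leq mn$ for $i\leq a<j$, and $d_a=1$ for all other $a$.
Every $M_a$ is a sum of $O(\log n)$ simple matrices.
\end{lem}

\begin{proof}
As in \cite[Lemma~3.1]{F}, the entry $F_{i,j}$ is a sum over the nondecreasing walks of length $n$ from $i$ to $j$.
A step from $a$ to $b$ at time $k$ has weight $(T_k)_{a,b}$, and the weight of a walk is the product of the weights of its steps.

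For $i\leq a<j$ index the columns of $M_a$ by the pairs $(b,k)$ with $a<b\leq j$ and $1\leq k\leq n$.
Such a pair records that the walk first exceeds $a$ at time $k$, by stepping to $b$.
Index the single row of $M_i$ by $(i,0)$.
For $i\leq a<j$ let
\begin{align*}
M_a\bigl((a,k),(b,k')\bigr)&=[k<k']\,\pi_{a,k}^{-1}\,\pi_{a,k'-1}\,(T_{k'})_{a,b},\\
M_a\bigl((b,k),(b,k)\bigr)&=1\qquad(i<a<b),
\end{align*}
and let the other entries be zero.
The first line is the weight of staying at $a$ after time $k$ and leaving for $b$ at time $k'$.
The second line corresponds to walks that skip $a$.
Let the column $M_j$ have the entry $\pi_{j,k}^{-1}\pi_{j,n}$ in row $(j,k)$, and let $M_a=(1)$ for $a<i$ and for $a>j$.
Then $M_1\dots M_m$ counts every walk once, with its weight.
The last claim follows from the decomposition of $[k<k']$.
\end{proof}

Since $q-1=(p-1)(1+p+\dots+p^{e-1})$, the function $\Phi=[F=I]$ equals
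\begin{equation}\label{ind}
\prod_{a=1}^m\Bigl(\frac1{|\sg_a|}\sum_{h=0}^{|\sg_a|-1}\pi_{a,n}^h\Bigr)
\prod_{(i,j)\in P}\Bigl(1-\prod_{h=0}^{e-1}\bigl(F_{i,j}^{p^h}\bigr)^{p-1}\Bigr).
\end{equation}
Multiply out the large brackets, without expanding the $F_{i,j}$.
We obtain $O(1)$ summands.
For each $(i,j)$ a summand contains at most $\kappa$ factors of the form $F_{i,j}^{p^h}$.
By Lemma~\ref{entry} and the definition of $w$, it has a representation in which every $d_a$ is at most $(mn)^w$.
Placing these representations in diagonal blocks gives
\begin{equation}\label{rep}
\Phi=\mathbf{1}^{\mathsf T}M_1\dots M_m\mathbf{1},
\end{equation}
where $\mathbf{1}$ is a column of ones.
Here $M_a$ is a matrix of terms in $Z_a$ with at most $W=\Theta(n^w)$ rows and columns, and it is a sum of $\Ot(1)$ simple matrices.
Every term involved is a scalar times a product of $O(1)$ of the \emph{basic terms} $\pi_{a,k}^{\pm1}$ and $(T_k)_{a,b}$, of which there are $O(n)$.
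It remains to decide whether $\Phi\neq0$.

\subsection{The deterministic algorithm}
\begin{proof}[Proof of Theorem~\ref{main}(a)]
We follow \cite{RS}.
Write $M_a=\sum_\mu\mu M_{a,\mu}$, where $\mu$ runs over the reduced monomials occurring in $M_a$, and the matrices $M_{a,\mu}$ have entries in $\fq$.
Sorting the exponent vectors of the entries finds this decomposition in $O(W^2n)$ time.
Together the matrices $M_{a,\mu}$ have at most $W^2$ nonzero entries.

The blocks are disjoint, so the coefficient of $\mu_1\dots\mu_m$ in $\Phi$ is $\mathbf{1}^{\mathsf T}M_{1,\mu_1}\dots M_{m,\mu_m}\mathbf{1}$.
Let $V_0$ be spanned by $\mathbf{1}^{\mathsf T}$, and let $V_a=\sum_\mu V_{a-1}M_{a,\mu}$.
Then $\Phi\neq0$ if and only if $V_m\mathbf{1}\neq0$.

Suppose that we have a basis of $V_{a-1}$; it has at most $W$ elements $v$.
In $O(W^3)$ time we list the nonzero coordinates of all the vectors $vM_{a,\mu}$, of which there are at most $W^3$ in total.
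We process these vectors one by one, and keep a basis of their span in reduced echelon form.
Reducing a vector with $z$ nonzero coordinates needs at most $z$ row operations, that is, $O(zW)$ time.
A new basis vector is inserted at most $W$ times, in $O(W^2)$ time each.
So we obtain a basis of $V_a$ in $O(W^4)=O(n^{4w})$ time.
\end{proof}

\subsection{The randomized algorithms}
For each $a$ let $\lambda_a$ be a linear functional on the functions of $Z_a$.
Applying it to $M_a$ entrywise, we get from \eqref{rep}
\begin{equation}\label{val}
(\lambda_1\otimes\dots\otimes\lambda_m)(\Phi)=\mathbf{1}^{\mathsf T}\lambda_1(M_1)\dots\lambda_m(M_m)\mathbf{1}.
\end{equation}
We choose the $\lambda_a$ at random, and accept if this value is nonzero.
An unsolvable equation is therefore never accepted.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $s=|\sg_a|$, and choose a uniformly random homomorphism $\mathbb{Z}_s^\nu\to\mathbb{Z}_s^d$.
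The \emph{fingerprint} of a reduced monomial in $Z_a$ has two parts.
One is the image under this homomorphism of its exponent vector in the variables ranging over $\sg_a$.
The other is the list of its remaining variables, with their exponents.
For the monomials of $M_a$ this list has bounded length.

Two distinct monomials have the same fingerprint with probability at most $2^{-d}$.
So for a suitable $d=O(\log n)$, with probability at least $1/2$ no $M_a$ contains distinct monomials with the same fingerprint.
We compute the fingerprints of the basic terms successively in $\Ot(n)$ time.
After that, each entry of $M_a$ takes $\Ot(1)$ time.

Assign independent uniform elements of $\fq$ to the fingerprints as they occur, and let $\lambda_a$ send a monomial to the element assigned to its fingerprint.
Suppose that $\Phi\neq0$ and that there is no collision.
Then \eqref{val} is the value of a nonzero $m$-linear form at $m$ independent uniform vectors.
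It is nonzero with probability at least $(1-1/q)^m$.
Evaluating \eqref{val} from left to right takes $\Ot(W^2)$ time, and $O(1)$ repetitions suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Consider a simple matrix with at most $W$ rows and columns in which all $g(u)$ and $h(v)$ lie in $\fq$.
We can multiply a row vector $(x_u)$ by it in $\Ot(W)$ time: sort the keys, add up the $x_ug(u)$ belonging to each key, and multiply the sum belonging to $\psi(v)$ by $h(v)$.
So it suffices to arrange that each $\lambda_a(M_a)$ is a sum of $\Ot(1)$ such matrices.

\emph{Case 1: $\sg_1=\dots=\sg_m=\sg$.}
We choose different scalar variables.
Write each group variable as $U\operatorname{diag}(y_1,\dots,y_m)$ with $U\in\N_P$.
Put $r_a=y_a/y_{a+1}$ for $a<m$, and $r_m=y_m$.
The $r_a$ range over $\sg$ independently.
Now let $Z_a$ consist of the variables $r_a$ and of the free entries in row $a$ of the matrices $U$.

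Write $T_k=U_kD_k$ with $U_k\in\N_P$ and $D_k\in\di$.
Put $E_k=D_1\dots D_k$, and let $\rho_{a,k}$ be the value of $r_a$ on $E_k$; this is a term in $Z_a$.
Then
\[
F=F'E_n,\qquad F'=\prod_{k=1}^nE_{k-1}U_kE_{k-1}^{-1}.
\]
For $b<c$, the $(b,c)$ entry of the $k$th factor of $F'$ is $(U_k)_{b,c}\prod_{b\leq a<c}\rho_{a,k-1}$.
We have $F=I$ if and only if $F'=I$ and every $\rho_{a,n}$ is $1$.
So \eqref{ind} holds with $\rho_{a,n}$ and $F'_{i,j}$ in place of $\pi_{a,n}$ and $F_{i,j}$.

We represent $F'_{i,j}$ as follows.
For $i\leq a<j$ index the columns of $M_a$ by the triples $(b,c,k)$ with $i\leq b\leq a<c\leq j$ and $1\leq k\leq n$.
Such a triple records that the walk first exceeds $a$ by a step from $b$ to $c$ at time $k$.
Give this column the weight $\rho_{a,k-1}$ if $b<a$, and $\rho_{a,k-1}(U_k)_{a,c}$ if $b=a$.
Index the single row of $M_i$ by $(0,i,0)$.
The $(u,v)$ entry of $M_a$ is the weight of $v$ if $u=v$, or if $u=(b,a,k)$ and $v=(a,c,k')$ with $k<k'$.
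Otherwise it is zero.
Let $M_j$ be a column of ones, and let the remaining matrices be $(1)$.
Every walk is again counted once with its weight, and $d_a\leq m^2n$.

This yields \eqref{rep} with $W=\Theta(n^w)$, where in all simple summands the factors $g(u)$ lie in $\fq$.
Use the functionals from the proof of (b), with the basic terms $\rho_{a,k}$ and $(U_k)_{a,c}$.
Applying $\lambda_a$ merely replaces $h(v)$ by $\lambda_a(h(v))$, as required.

\emph{Case 2: every $|\sg_a|$ is squarefree.}
We use the original blocks.
First substitute random values for all off-diagonal variables.
Every monomial of $\Phi$ contains $O(1)$ of them, so by Lemma~\ref{junta} a nonzero $\Phi$ remains nonzero with probability $\Omega(1)$.
Now $\Phi$ is a combination of $n^{O(1)}$ characters of $\prod_a\sg_a^\nu$.
Each $\sg_a^\nu$ is a direct product of $\mathbb{F}_r$-vector spaces $\B_{a,r}$, one for each prime $r$ dividing $|\sg_a|$.

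For each pair $(a,r)$ choose an integer $d$ uniformly between $0$ and a sufficiently large multiple of $\log n$.
Then choose a uniformly random affine map $\theta\colon\mathbb{F}_r^d\to\B_{a,r}$, and consider the functional
\[
f\mapsto r^{-d}\sum_{z\in\mathbb{F}_r^d}f(\theta(z)).
\]
Let $f\neq0$ be a combination of $n^{O(1)}$ characters of $\B_{a,r}$.
By Lemma~\ref{unc} its support has density $\sigma\geq n^{-O(1)}$.
If $\sigma>1/2$, then for $d=0$ the value is nonzero with probability $\sigma$.
Otherwise some allowed $d$ satisfies $1/(2r)<r^d\sigma\leq1/2$.
The points $\theta(z)$ are uniform and pairwise independent.
So for this $d$ exactly one of them lies in the support with probability at least $r^d\sigma(1-r^d\sigma)\geq1/(4r)$.
In both cases the value is nonzero with overall probability $\Omega(1/\log n)$.

Let $\lambda_a$ be the tensor product of these functionals over $r$.
Apply the functionals to $\Phi$ one at a time; this does not increase the number of characters.
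At each step use the previous paragraph, with the other arguments fixed so that the function is nonzero.
It follows that \eqref{val} is nonzero with probability $(\log n)^{-O(1)}$, so $\Ot(1)$ repetitions suffice.

The maps $\theta$ determine a point $y\in\sg_a^\nu$ and a subgroup $\Hh\leq\sg_a^\nu$ with $O(\log n)$ given generators, such that for characters $\chi,\chi'$ we have
\[
\lambda_a(\chi\chi')=\chi(y)\,\chi'(y)\,\bigl[\chi^{-1}|_\Hh=\chi'|_\Hh\bigr].
\]
Append to the keys the values of $\chi^{-1}$ and of $\chi'$ on the generators.
Then $\lambda_a$ turns a simple matrix into a simple matrix over $\fq$.
These values, and the values at $y$, are computed from those of the basic terms as before.
\end{proof}

Finally, let $\G=\tm$, with $m$ and $\fq$ part of the input.
Then \eqref{ind} has at most $q^m2^{m^2}$ summands, each with at most $\kappa m^2+m=O(w)$ factors, and $\log_2q\leq\kappa$.
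So in (a) and in Case~1 of (c) the hidden constants are $2^{w^{O(1)}}$, and the exponents of $\log n$ are $w^{O(1)}$.
Since $(\ln n)^c\leq c!\,n$, Case~1 takes $2^{w^{O(1)}}n^{w+1}$ time, as stated in the introduction.

\section{Lower bounds over the full triangular group}\label{hard}

In this section $q\geq3$, $w=\kappa\lfloor m^2/4\rfloor$, and implied constants do not depend on the varying parameters.
Note that $|\tm|=2^{O(w)}$ and $m=O(w)$.
We first describe the reduction used for both parts of Theorem~\ref{lower}.

\begin{lem}\label{red}
Let $1\leq L<m$ and $K=\kappa\lfloor(m-L+1)^2/4\rfloor$.
Let the variables of a CNF formula be divided into $K$ classes of size at most $a$.
Let its clauses be divided into $L$ layers, and each layer into $K$ boxes.
Suppose that each box contains at most $b$ occurrences of variables, and that each layer contains at most $b$ occurrences of variables from any one class.
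Then in time
\[
2^{a+2b+O(w^2)}(a+b+2)^{O(1)}
\]
one can construct an equation over $\tm$ that is solvable if and only if the formula is satisfiable.
\end{lem}

\begin{proof}
Discard the variables that do not occur.
Put $E_{i,j}(\beta)=I+\beta I_{i,j}$, and $r_\alpha(X)=X_{\alpha,\alpha}/X_{\alpha+1,\alpha+1}$.
Lemma~\ref{retr}, applied to the lower central series of the unitriangular group, gives an expression $\Delta$ of length $2^{O(w^2)}$ with
\[
\Delta(X)E_{\alpha,\alpha+1}(\beta)\Delta(X)^{-1}=E_{\alpha,\alpha+1}(\beta r_\alpha(X)).
\]
Let $g$ be any $\fq$-valued function of $r_\alpha(X_1),\dots,r_\alpha(X_d)$.
Expand it into reduced monomials, interpolating in one variable at a time, and take one conjugate for each monomial.
In $(q-1)^d(d+2)^{O(1)}2^{O(w^2)}$ time this gives an expression for $E_{\alpha,\alpha+1}(g)$.

Let $s=\lfloor(m-L+1)/2\rfloor$.
Number the layers by $\alpha=s,\dots,s+L-1$, and the boxes by the pairs $(\alpha,c)$, where $c$ is a class.
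For each triple $(\alpha,c,c')$ consider the set $\Omega$ of occurrences in box $(\alpha,c')$ of variables of class $c$.
Take the least $d$ with $(q-1)^d\geq2^{|\Omega|}$, take $d$ new group variables, and fix a surjection $(\fq^\times)^d\to\{0,1\}^\Omega$.
Through this surjection the values of $r_\alpha$ on the new variables assign a truth value to each occurrence in $\Omega$.
We call these variables the \emph{register} $(\alpha,c,c')$.

Let $v$ be an assignment to the variables of class $c$.
Put $g_{\alpha,c,v}=1$ if all registers $(\alpha,c,\cdot)$ agree with $v$, and the values in the registers $(\alpha,\cdot,c)$ satisfy every clause of box $(\alpha,c)$.
Otherwise put $g_{\alpha,c,v}=0$.
This function depends on at most $2K$ registers, and its domain has at most $2^{2b}q^{2K}=2^{2b+O(w^2)}$ elements.
Put
\[
f_c=\sum_v\prod_\alpha g_{\alpha,c,v}.
\]
At most one $v$ agrees with the registers, so $f_c$ takes only the values $0$ and $1$.
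The formula is satisfiable if and only if all the $f_c$ can be $1$ at the same time.

Let $i\leq s$, $j\geq s+L$ and $\beta\in\fq$.
Recall that $[E_{x,y}(\gamma),E_{y,z}(\gamma')]=E_{x,z}(\gamma\gamma')$ for $x<y<z$.
So an iterated commutator of $L$ of the expressions above computes $E_{s,s+L}(\beta\prod_\alpha g_{\alpha,c,v})$.
At most two further commutators with constants move this entry to position $(i,j)$.
These steps multiply the length by $2^{O(L)}$.
The product over the at most $2^a$ assignments $v$ is an expression for $E_{i,j}(\beta f_c)$.

There are $s(m-L+1-s)=\lfloor(m-L+1)^2/4\rfloor$ such positions $(i,j)$.
Hence we can label the classes by the tuples $(i,j,\beta,h)$, where $\beta$ runs over a basis of $\fq$ over $\fp$, and $1\leq h\leq p-1$.
Our equation is
\[
\prod_{i,j,\beta}\Bigl(E_{i,j}(\beta)\prod_{h=1}^{p-1}E_{i,j}\bigl(\beta f_{(i,j,\beta,h)}\bigr)\Bigr)=I .
\]
Since $i\leq s<j$ in every factor, the entries above the diagonal simply add.
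The equation therefore says that $1+\sum_hf_{(i,j,\beta,h)}\equiv0\pmod p$ for all $i,j,\beta$.
This holds exactly when every $f_c$ is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}(a)]
Consider a formula with $M$ clauses of length at most three.
After the usual replacement of each variable by a cycle of copies, which increases $M$ by a constant factor, every variable occurs at most three times.
Put $\gamma=1/(2C+2)$, and choose the free parameter so that $w=\Theta(M^\gamma)$.
If this parameter is $p$, use Bertrand's postulate.
The field can be constructed in $2^{O(w)}$ time.

Apply Lemma~\ref{red} with $L=1$ and $K=w$, dividing the variables and the clauses evenly.
Then $a,b=O(M/w)$, so the equation has length $2^{O(M/w)}$.
The assumed algorithm decides it in time
\[
2^{w^C+O(Mw^{-\varepsilon})}=2^{O(M^{1-\gamma\varepsilon})}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}(b)]
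Put $\gamma=1/(4C+8)$, $\eta=\varepsilon/4$ and $\delta=\min\{\gamma,\varepsilon^2\}/2$.
Consider a formula with $N$ variables and at most $N^{1+\delta}$ occurrences, where $N$ is large.
Let $m=\lceil N^\gamma\rceil$ and $L=\lceil2N^\delta/\eta\rceil$.
Then $L=o(m)$, so the number $K$ of Lemma~\ref{red} is $(1-o(1))w$.
Further, $w^C$ and $w^3$ are $O(\sqrt N)$.

At most $N^{1/2+\delta}$ clauses are longer than $\sqrt N$.
Replace each of them by one of its literals, trying all $2^{o(N)}$ possibilities.
Then put the clauses one by one into the layer that currently has the fewest occurrences.
Every layer receives at most $N^{1+\delta}/L+\sqrt N\leq\eta N$ occurrences.

Next we form the classes.
Let $o_{x,\alpha}$ be the number of occurrences of the variable $x$ in layer $\alpha$.
Consider the nonnegative real solutions of the system
\[
\sum_c\xi_{x,c}=1,\qquad
\sum_x\xi_{x,c}=\frac NK,\qquad
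\sum_xo_{x,\alpha}\xi_{x,c}=\frac1K\sum_xo_{x,\alpha},
\]
taken for all $x$, all $1\leq c\leq K$ and all $\alpha$.
They form a polytope, which contains the point $\xi_{x,c}=1/K$.
A vertex can be found in polynomial time, and it has at most $N+K(L+1)$ nonzero coordinates.
So all but at most $K(L+1)=o(N)$ variables $x$ have $\xi_{x,c}=1$ for some $c$; we put such an $x$ into class $c$.
For the other variables we try all $2^{o(N)}$ assignments, which only deletes clauses and literals.
Each class has at most $N/K$ variables, and at most $\eta N/K$ occurrences in each layer.

Finally, divide each layer greedily into $K$ boxes.
Each box receives at most $\eta N/K+\sqrt N\leq2\eta N/K$ occurrences.
By Lemma~\ref{red} we obtain $2^{o(N)}$ equations, one of which is solvable if and only if the formula is satisfiable.
Their lengths $n$ satisfy
\[
\log_2n\leq(1+\varepsilon)N/K+O(w^2+\log N).
\]
Constructing and deciding all of them takes $2^{(1-\varepsilon^2+o(1))N}=O(2^{(1-\delta)N})$ time.
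If the algorithm is randomized, we repeat every call $O(N)$ times to make the total error small.
\end{proof}

\section{Equation solvability over extensions of $p$-groups}\label{rand}

In this section we prove Theorem~\ref{density}.
Let $\G=\N\rtimes\A$, $\R=[\N,\A]$ and $t=t(\R)$.

\subsection{Solvable equations have many solutions}
Let $\mathbb{F}$ be a finite field of characteristic $p$ containing the $|\A|$th roots of unity.
Let $\Q\leq\N$ be $\A$-invariant.
For $g_1,\dots,g_n\in\Q$ write $g_k=1+(g_k-1)$ and multiply out in $\mathbb{F}\Q$.
This gives
\begin{equation}\label{aug}
g_1\dots g_n=\sum_{h=0}^{t(\Q)}\ \sum_{k_1<\dots<k_h}(g_{k_1}-1)\dots(g_{k_h}-1).
\end{equation}
The characters of $\A$ span all functions $\A\to\mathbb{F}$.
So there are constants $\beta_{g,\chi}\in\mathbb{F}\Q$, with $\beta_{1,\chi}=0$, such that
\begin{equation}\label{four}
aga^{-1}-1=\sum_\chi\chi(a)\beta_{g,\chi}\qquad(a\in\A,\ g\in\Q).
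\end{equation}

Let $F=T_1\dots T_n$ have $\nu$ variables, and write a substitution as $(z,a)\in\N^\nu\times\A^\nu$.
Let $T_k=u_kb_k$ with $u_k\in\N$ and $b_k\in\A$, and put $\alpha_k=b_1\dots b_k$.
Then
\[
F=\Bigl(\prod_{k=1}^n\alpha_{k-1}u_k\alpha_{k-1}^{-1}\Bigr)\alpha_n .
\]
Hence $\Phi=[F=1]$ is the product of $[\alpha_n=1]=|\A|^{-1}\sum_\chi\chi(\alpha_n)$ and the coefficient of $1$ in the bracket, viewed in $\mathbb{F}\N$.
Each $\chi(\alpha_k)$ is a scalar multiple of a character of $\A^\nu$.

Apply \eqref{aug} and \eqref{four} with $\Q=\N$.
They express $\Phi$ as a linear combination of $O(n^{t(\N)})$ functions of the form
\[
\psi(a)\prod_{i\in Y}[z_i=g_i],
\]
where $\psi$ is a character of $\A^\nu$, $|Y|\leq t(\N)$, and $g_i\in\N\setminus\{1\}$.
Distinct functions of this form are linearly independent.
So we can decide whether $\Phi\neq0$ by sorting them and adding the coefficients, in $O(n^{t(\N)+1})$ time.
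This is the deterministic algorithm of Theorem~\ref{density}.

Now suppose that there is a solution, and fix its component in $\A^\nu$.
By Lemma~\ref{junta}, a proportion of at least $|\N|^{-t(\N)}$ of all $z\in\N^\nu$ extend to a solution.
Fix any such $z$, and let $a$ vary again.
Write $u_k=u_k'c_k$ with $u_k'\in\R$ and $c_k\in C_\N(\A)$.
The $c_k$ commute with $\A$, so
\[
F=\Bigl(\prod_{k=1}^n\alpha_{k-1}v_k\alpha_{k-1}^{-1}\Bigr)c_1\dots c_n\,\alpha_n,
\]
where $v_k=(c_1\dots c_{k-1})u_k'(c_1\dots c_{k-1})^{-1}\in\R$ does not depend on $a$.
Apply \eqref{aug} and \eqref{four} with $\Q=\R$, and take the coefficient of $(c_1\dots c_n)^{-1}$.
We find that $\Phi(z,\cdot)$ is a nonzero combination of $O(n^t)$ characters of $\A^\nu$.
By Lemma~\ref{unc} it is nonzero with probability $\Omega(n^{-t})$.

Thus a random substitution is a solution with probability $\Omega(n^{-t})$.
Trying $O(n^t)$ random substitutions gives the randomized algorithm of Theorem~\ref{density}.

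\subsection{Equations with few solutions}
For the matching upper bound we may assume $\R\neq1$.
We first construct expressions that are rarely different from $1$, and then combine $t$ of them into one equation.

\begin{lem}\label{rare}
The group $\R$ has a generating set $\Sigma$ with the following property.
For every $x\in\Sigma$ there is an integer $s\geq2$ such that, for every $d\geq1$, some expression of length $O(s^d)$ takes only the values $1$ and $x$, and takes the value $x$ with probability $s^{-d}$.
\end{lem}

\begin{proof}
By Maschke's theorem $\R/\Frat(\R)$ is a direct sum of irreducible $\A$-modules.
None of them is trivial, because $[\R,\A]=\R$.
For a summand $V$ choose a minimal $\A$-invariant subgroup $\Hh\leq\R$ whose image is $V$.
The surjection $\Hh/\Frat(\Hh)\to V$ splits, so by minimality it is an isomorphism.
Let $\Sigma$ consist of the nonidentity elements of these subgroups, taken for all summands.
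It generates $\R$.

Fix $V$ and $\Hh$.
As $\A$ is Abelian, we may identify $V$ with a finite field on which $\A$ acts through a homomorphism $\theta\colon\A\to V^\times$.
Put $s=|\theta(\A)|\geq2$.
By coprime action the kernel of $\theta$ centralizes $\Hh$.
For variables $X_1,\dots,X_d$ put $y_i=\theta(\Delta(X_i))$, with $\Delta$ from Lemma~\ref{retr}.
Under a random substitution $y$ is uniform in $\B=\theta(\A)^d$.
It therefore suffices to show that every function $f\colon\B\to\Hh$ of $y$ is computed by an expression of length $O(s^d)$.

Let $\Hh_1=\Hh$ and $\Hh_{i+1}=[\Hh_i,\Hh]\Hh_i^p$.
We claim that for every $f\colon\B\to\Hh_i$ some expression of length $O(s^d)$ computes a function of $y$ that is congruent to $f$ modulo $\Hh_{i+1}$.

For $i=1$ expand $f$ modulo $\Hh_2=\Frat(\Hh)$ as $\sum_\ell y^\ell\bar h_\ell$, where $\ell\in\{0,\dots,s-1\}^d$ and $h_\ell\in\Hh$.
Put $Y_\ell=\prod_j\Delta(X_j)^{\ell_j}$.
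Then $\prod_\ell Y_\ell h_\ell Y_\ell^{-1}$, taken in any order, is congruent to $f$.
Order the vectors $\ell$ so that consecutive ones differ by $\pm1$ in a single coordinate.
The $\Delta(X_j)$ commute, so each product $Y_\ell^{-1}Y_{\ell'}$ between consecutive constants can be replaced by a single $\Delta(X_j)^{\pm1}$.
The length becomes $O(s^d)$.

Assume the claim for $i$.
Every element of $\Hh_{i+1}$ is a product of at most $|\Hh|$ elements of the form $[u,h]$ or $u^p$, with $u\in\Hh_i$ and $h\in\Hh$.
Padding with $u=1$, we can write every function $\B\to\Hh_{i+1}$ as a product of $|\Hh|(|\Hh|+1)$ functions of the form $[f',h]$ or $(f')^p$, where $f'\colon\B\to\Hh_i$ and $h$ is a constant.
The factor $\Hh_{i+1}/\Hh_{i+2}$ is central and elementary Abelian.
So changing $f'$ modulo $\Hh_{i+1}$ changes these functions only modulo $\Hh_{i+2}$.
This proves the claim for $i+1$.

Now approximate a given $f$ modulo $\Hh_2$, then approximate the error modulo $\Hh_3$, and so on.
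After a bounded number of steps the product of the approximations equals $f$.
\end{proof}

\begin{lem}\label{and}
Let $\Sigma$ generate $\R$.
There are $x_1,\dots,x_t\in\Sigma$, not necessarily distinct, and an expression $\Gamma$ over $\R$ such that for $b\in\{0,1\}^t$ we have $\Gamma(x_1^{b_1},\dots,x_t^{b_t})=1$ if and only if $b_1=\dots=b_t=1$.
\end{lem}

\begin{proof}
Apply Theorem~\ref{jen} to $\Q=\R$.
Let $\Lie^0$ be the ordinary Lie subalgebra generated by $\Lie_1$.
Choose iterated commutators $c_1,\dots,c_r$ of elements of $\Sigma$, of weights $\omega_1,\dots,\omega_r\geq1$, whose images in $\Lie_{\omega_1},\dots,\Lie_{\omega_r}$ form a basis of $\Lie^0$.
Let $c_{h,j}$ be the image of $c_j^{p^h}$ in $\Lie_{\omega_jp^h}$.

Since $\operatorname{ad}(u^{[p]})=(\operatorname{ad}u)^p$, the bracket of any two of the $c_{h,j}$ lies in $\Lie^0$.
By Jacobson's formula, the $p$-map is then linear modulo $\Lie^0$ on their span.
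Hence this span is a restricted subalgebra containing $\Lie_1$, and so it is $\Lie$.

Order the pairs $(h,j)$ lexicographically, and select $c_{h,j}$ if it is not in the span of its predecessors.
The selected elements form a homogeneous basis of $\Lie$.
If $c_{h,j}$ is not selected, then applying the $p$-map shows that $c_{h+1,j}$ is not selected either.
So there are integers $h_j$ such that the basis consists of the $c_{h,j}$ with $0\leq h<h_j$.
By Theorem~\ref{jen},
\begin{equation}\label{count}
t=(p-1)\sum_j\sum_{h<h_j}\omega_jp^h=\sum_j\omega_j(p^{h_j}-1).
\end{equation}

Suppose that $0\leq k_j<p^{h_j}$, and that not all $k_j$ are zero.
We show that $c_1^{k_1}\dots c_r^{k_r}\neq1$.
Write each nonzero $k_j$ as $p^{v_j}k_j'$ with $p\nmid k_j'$, and let $i$ be the least of the numbers $\omega_jp^{v_j}$.
The product lies in $\Q_i$.
Its image in $\Lie_i$ is the sum of the $k_j'c_{v_j,j}$ with $\omega_jp^{v_j}=i$.
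This is a nontrivial combination of basis elements, hence it is nonzero.

For $1\leq l<p^{h_j}$ let $C_{j,l}$ be the commutator $c_j$ with its $\omega_j$ entries replaced by new variables.
By \eqref{count} there are $t$ variables in all; let $x_1,\dots,x_t$ be the entries that they replace.
Put
\[
\Gamma=\prod_{j=1}^r\ \prod_{l=1}^{p^{h_j}-1}c_j\,C_{j,l}^{-1}.
\]
A factor $c_jC_{j,l}^{-1}$ equals $1$ if all of its bits $b_i$ are $1$, and equals $c_j$ otherwise.
So $\Gamma$ takes the value $c_1^{k_1}\dots c_r^{k_r}$, where $k_j$ is the number of $l$ for which $C_{j,l}$ has a zero bit.
By the previous paragraph this value is $1$ exactly when there is no zero bit.
\end{proof}

Let $n$ be large, and let $c>0$ be a sufficiently small constant.
Take $\Sigma$ from Lemma~\ref{rare}, and $x_1,\dots,x_t$ and $\Gamma$ from Lemma~\ref{and}.
For each $x_i$ take the expression of Lemma~\ref{rare} with the largest $d$ such that $s^d\leq cn$, using disjoint sets of variables.
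Substitute these $t$ expressions into $\Gamma$.
The resulting equation has length at most $n$.
It holds exactly when $t$ independent events occur, each of which has positive probability $O(1/n)$.
So it is solvable, and a random substitution satisfies it with probability $O(n^{-t})$.
This completes the proof of Theorem~\ref{density}.

\end{document}
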